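\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\xra}{\xrightarrow}
\newcommand{\MMod}{\text{-}\mathrm{Mod}}
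\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator*{\colim}{colim}

\title[\'Etale morphisms in tensor triangular geometry]{A characterization of arbitrary \'etale morphisms\\ in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanders characterized the finite \'etale morphisms of tensor triangular geometry by means of the trace map and the relative dualizing object. We remove the finiteness hypothesis. A geometric functor is \'etale if and only if its right adjoint is conservative and a canonical trace class trivializes its dualizing functor. In the presence of a model, the second condition says that the inverse image agrees with the twisted inverse image. We also determine which functors satisfy the second condition alone.
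\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This note characterizes the \'etale morphisms of tensor triangular geometry, with no finiteness assumption. Our setting is that of \cite{BDS16}. A \emph{geometric functor} $f^*\colon\cD\to\cC$ is a coproduct-preserving tensor-triangulated functor between rigidly-compactly generated categories, and it comes with adjoints $f^*\dashv f_*\dashv f^!$. It is \emph{\'etale} if it is extension-of-scalars along a commutative separable algebra, and \emph{finite \'etale} if that algebra is also compact. Our starting point is the following result.

\begin{Thm}[Sanders {\cite[Theorem~4.8]{San22}}]\label{thm:sanders}
A geometric functor $f^*\colon\cD\to\cC$ is finite \'etale if and only if
\begin{enumerate}
\item it satisfies Grothendieck--Neeman duality, that is, $f^!$ preserves coproducts;
\item $f_*$ is conservative; and
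\item the map $\unit\to\omega_f\coloneqq f^!(\unit)$ adjoint to the trace map of $f_*(\unit)$ is invertible.
\end{enumerate}
\end{Thm}

Many \'etale morphisms are not finite, beginning with most open immersions. One cannot reach them by simply deleting (a). Without (a), the algebra $f_*(\unit)$ need not be rigid and has no trace map. Moreover, $\omega_f$ becomes the wrong object: it is zero for the \'etale morphism $\Der(\mathbb Z_p)\to\Der(\mathbb Q_p)$.

We therefore adjoin traces freely. For $c\in\cC$, we let $\Omega_f(c)$ be the abelian group generated by formal traces of maps $f_*(x)\to f_*(x\otimes c)$, with $x$ compact, subject to cyclicity and to compatibility with partial traces (Definition~\ref{def:omega}). The formal trace of the identity of $f_*(\unit)$ defines a natural transformation $\theta\colon\cC(\unit,-)\to\Omega_f$. Our main result is:

\begin{Thm}\label{thm:intro-main}
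A geometric functor $f^*\colon\cD\to\cC$ is \'etale if and only if $f_*$ is conservative and $\theta\colon\cC(\unit,-)\to\Omega_f$ is an isomorphism. If $f^*$ satisfies Grothendieck--Neeman duality, then $\Omega_f\simeq\cC(\unit,-\otimes\omega_f)$ and $\theta$ is induced by the map $\unit\to\omega_f$ adjoint to the trace map.
\end{Thm}

Thus Theorem~\ref{thm:sanders} is the case in which $f_*(\unit)$ is compact. No model is needed so far. When there is one, we can form the diagonal $\Delta^*\colon\cC\otimes_{\cD}\cC\to\cC$ and the first projection $p_1^*\colon\cC\to\cC\otimes_{\cD}\cC$, and hence the \emph{twisted inverse image} $f^\sharp\coloneqq\Delta^*p_1^!f^*$. It agrees with $f^!$ under Grothendieck--Neeman duality. Substituting it for $f^!$ in Theorem~\ref{thm:sanders} removes the word ``finite'':

\begin{Thm}\label{thm:intro-model}
A geometric functor $f^*\colon\cD\to\cC$ of symmetric monoidal stable $\infty$-categories is \'etale if and only if
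\begin{enumerate}
\item $f^\sharp$ preserves coproducts;
\item $f_*$ is conservative; and
\item the canonical map $\unit\to f^\sharp(\unit)$ is invertible.
\end{enumerate}
None of these conditions follows from the other two.
\end{Thm}

Sanders also showed that conservativity is redundant in Theorem~\ref{thm:sanders} when $\cC$ is locally monogenic, but not in general \cite[Corollary~4.20 and Example~4.23]{San22}. We determine exactly what remains when it is dropped.

\begin{Thm}\label{thm:intro-block}
The transformation $\theta$ is an isomorphism if and only if $f^*$ is an \'etale morphism $\cD\to\cC_0$ followed by the inclusion of a tensor subcategory for which there is an orthogonal decomposition $\cC=\cC_0\oplus\ker f_*$. In this case, $\Spc(\cC^c)\to\Spc(\cC_0^c)$ is a homeomorphism. Moreover, $\cC_0=\cC$ if $\cC$ is locally monogenic or if $\cC=\SH(G)$ for a compact Lie group $G$.
\end{Thm}

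Several ingredients come from earlier work. We use separable monadicity in the form given in \cite{San22}, which builds on \cite{Bal11,DS18}. Proposition~\ref{prop:transfer} is a relative of Rafael's criterion for separable functors \cite{Raf90}; the difference is that our data live only on compact objects and need only split the counit at $\unit$. The formula for $f^\sharp$ comes from Grothendieck duality for schemes, where it is due to Avramov, Iyengar, Lipman, Nayak and Neeman \cite{AILN10,ILN15}; see Remark~\ref{rem:classical}. Since \cite{San22}, separable algebras have been lifted to $\infty$-categories \cite{Ram23} and compared with finite covers \cite{NP23}, but we know of no previous extension of Theorem~\ref{thm:sanders} beyond the compact case. The homeomorphism in Theorem~\ref{thm:intro-block} should be compared with \cite[Theorem~1.1]{San25}, which shows that a general fully faithful geometric functor induces a spectral quotient map with connected fibers.

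In Section~\ref{sec:separable} we show that separability can be tested on compact objects. Section~\ref{sec:etale} introduces $\Omega_f$ and proves Theorem~\ref{thm:intro-main}, together with all of Theorem~\ref{thm:intro-block} except the case of $\SH(G)$. Section~\ref{sec:twisted} proves the characterization in Theorem~\ref{thm:intro-model}. Section~\ref{sec:examples} treats the independence of the three conditions and the case of $\SH(G)$. It also shows that a geometric fixed point functor is \'etale exactly when the Weyl group is finite.

\section{Separable algebras and transfers}\label{sec:separable}

The aim of this section is a criterion for separability which involves only compact objects. The same criterion will split off the kernel of the right adjoint.

\begin{Ter}\label{ter:setup}
We fix a geometric functor $f^*\colon\cD\to\cC$. By \cite[Section~2]{BDS16}, its right adjoint preserves coproducts and satisfies the projection formula $d\otimes f_*c\simeq f_*(f^*d\otimes c)$, which we treat as an identification. We write
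\[
A\coloneqq f_*\unit,\qquad L\coloneqq f^*f_*,\qquad B\coloneqq L\unit=f^*A,
\]
and $\eps\colon L\to\id$ for the counit. Then $(A,\mu,u)$ is a commutative algebra, and $f_*\eps_c\colon f_*c\otimes A\to f_*c$ makes each $f_*c$ an $A$-module. For $c=\unit$ this action is $\mu$.

A compact object $k\in\cD^c$ acts on $\cC$ by $k\cdot c\coloneqq f^*k\otimes c$. Functors and natural transformations compatible with actions of $\cD^c$ will be called \emph{linear}. Since the objects of $\cD^c$ are rigid, the right adjoint of a linear functor is canonically linear, as are the unit and counit. In particular, $L(k\cdot c)=k\cdot Lc$. The dual of a rigid object $x$ is written $x^\vee$.
\end{Ter}

\begin{Rem}
If $\cT$ is compactly generated and $H\colon\cT\to\Ab$ is a homological functor preserving coproducts, then
\begin{equation}\label{eq:colim}
\colim_{k\to t}H(k)\xra{\ \sim\ }H(t)
\end{equation}
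for all $t\in\cT$, where the colimit runs over the filtered category of compact objects over $t$; see \cite[Section~2]{Kra00}. A morphism is \emph{phantom} if it kills all maps from compact objects. Taking $H=\cD(k,d\otimes-)$ with $k$ compact, we see that $d\otimes\delta$ is phantom whenever $\delta$ is.
\end{Rem}

\begin{Rem}\label{rem:monadic}
Let $\lambda\coloneqq A\otimes u$ and $\rho\coloneqq u\otimes A$ be the two algebra maps $A\to A\otimes A$. For a map $z$ from $\unit$ to a commutative algebra, let $m_z$ denote multiplication by $z$. The algebra $A$ is separable when it has a \emph{separability idempotent}, meaning a map $\kappa\colon\unit\to A\otimes A$ with
\[
\mu\kappa=u\quad\text{and}\quad m_\kappa\lambda=m_\kappa\rho.
\]
By \cite[Proposition~3.8]{San22}, the functor $f^*$ is \'etale if and only if $A$ is separable and $f_*$ is conservative. In that case, $f_*$ induces a tensor-triangulated equivalence $\cC\simeq A\MMod_{\cD}$.
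\end{Rem}

\begin{Lem}\label{lem:phantom}
Suppose that $\kappa\colon\unit\to A\otimes A$ satisfies $\mu\kappa=u$ and that $\delta\coloneqq m_\kappa(\rho-\lambda)$ is phantom. Then $m_\kappa$ is idempotent, $m_\kappa=m_\kappa\lambda\mu$, and $\kappa$ is a separability idempotent.
\end{Lem}

\begin{proof}
Put $m\coloneqq m_\kappa$ and $m'\coloneqq m\lambda\mu$. The difference $P\coloneqq m-m'$ is $\lambda\otimes\delta$ followed by the multiplication of $A\otimes A$, so it is phantom. Since $\unit$ is compact, we get $m\kappa=m'\kappa=m\lambda u=\kappa$, and hence $m^2=m$. We also have $\mu\lambda=\id$, and $\mu m=\mu$ because $\mu$ is an algebra map. These identities give $mm'=m'm=m'm'=m'$, so $P$ is idempotent.

Now $\id-P$ induces the identity on maps from compact objects and is therefore invertible. As $P(\id-P)=0$, we conclude that $P=0$. Finally, $m\rho=m\lambda\mu\rho=m\lambda$.
\end{proof}

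\begin{Not}
Let $\cC_0\coloneqq\Loc\langle f^*\cD^c\rangle$ and $\cC_1\coloneqq\ker f_*=\cC_0^\perp$. Both are localizing subcategories, and $\cC_0$ is a rigidly-compactly generated tensor subcategory containing $f^*\cD$. We obtain a factorization
\[
f^*\colon\cD\xra{\ g^*\ }\cC_0\xra{\ h^*\ }\cC
\]
in which $h^*$ is the inclusion. The right adjoint of $g^*$ is the restriction of $f_*$ and is conservative. So $g^*$ is \'etale if and only if $A$ is separable.
\end{Not}

\begin{Def}\label{def:block}
We call $f^*$ \emph{block-\'etale} if $A$ is separable and $\cC(\cC_1,\cC_0)=0$.
\end{Def}

\begin{Rem}\label{rem:block}
Every object lies in a localization triangle $c_0\to c\to c_1\to\Sigma c_0$ with $c_i\in\cC_i$. For a block-\'etale functor these triangles split, so $\cC=\cC_0\oplus\cC_1$ with no nonzero maps in either direction. By Remark~\ref{rem:monadic}, the functor $f^*$ is \'etale if and only if it is block-\'etale and $f_*$ is conservative.
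\end{Rem}

\begin{Def}
A \emph{transfer} with values in $w\in\cC$ is a linear natural transformation
\[
s_x\colon x\to Lx\otimes w\qquad(x\in\cC^c).
\]
Its \emph{index} is the map $(\eps_{\unit}\otimes w)s_{\unit}\colon\unit\to w$. A transfer is \emph{normalized} if $w=\unit$ and its index is the identity.
\end{Def}

\begin{Prop}\label{prop:transfer}
The functor $f^*$ is block-\'etale if and only if it admits a normalized transfer. For $A$ to be separable, it suffices that a normalized transfer be defined on the full subcategory of objects $f^*k$ with $k\in\cD^c$.
\end{Prop}

\begin{proof}
($\Rightarrow$) For $c\in\cC$ and $d\in\cD$, the functor $f_*$ identifies $\cC(c,f^*d)$ with the group of $A$-module maps from $f_*c$ to the free module $d\otimes A$. Indeed, this holds for $c\in\cC_0$ because $g^*$ is \'etale, and both groups vanish for $c\in\cC_1$. Let $\kappa$ be a separability idempotent. For each $A$-module $M$, the composite
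\[
M\xra{M\otimes\kappa}M\otimes A\otimes A\xra{\mathrm{act}\otimes A}M\otimes A
\]
is a module map to the free module and a section of the action. It is natural in $M$ and commutes with $k\otimes-$. For $M=f_*x$ it corresponds to a map $s_x\colon x\to Lx$, and these maps form a normalized transfer.

($\Leftarrow$) Let $s$ be a normalized transfer. Put $e\coloneqq s_{\unit}\colon\unit\to B$, and let $\kappa\colon\unit\to f_*B=A\otimes A$ be its adjoint. From $\eps e=\id$ we get $\mu\kappa=u$. Given $a\colon k\to A$ with $k$ compact, let $\tilde a\coloneqq\eps\circ f^*a\colon f^*k\to\unit$. Since $f_*\eps_{\unit}=\mu$, we have
\begin{equation}\label{eq:La}
L\tilde a=\mu_B\circ(f^*a\otimes B)\colon\ k\cdot B\to B.
\end{equation}
Naturality and linearity of $s$ now give
\[
e\eps\circ f^*a=s_{\unit}\circ\tilde a=L\tilde a\circ(k\cdot e)=m_e\circ f^*a.
\]
The maps $e\eps$ and $m_e$ from $f^*A$ to $B$ are adjoint to $m_\kappa\rho$ and $m_\kappa\lambda$, respectively. So we have shown that $m_\kappa(\rho-\lambda)$ is phantom. By Lemma~\ref{lem:phantom}, the algebra $A$ is separable and
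\begin{equation}\label{eq:me}
m_e=e\eps.
\end{equation}
So far we have used $s$ only on the objects $f^*k$, which proves the last assertion.

Next consider the natural endomorphism $\pi_x\coloneqq\eps_xs_x$ of $x\in\cC^c$. By linearity, it is the identity on each $f^*k$. By \eqref{eq:colim}, the map $s_x\colon x\to f^*f_*x$ factors through some $f^*k$ with $k$ compact. Hence $\pi_x$ factors as
\begin{equation}\label{eq:iq}
x\xra{\ i\ }f^*k\xra{\ q\ }x.
\end{equation}
Naturality gives $\pi_xq=q$, so $\pi_x$ is idempotent. Write $x=x_0\oplus x_1$, where $x_0$ is its image and $x_1$ its kernel. The object $x_0$ is a retract of $f^*k$ and thus lies in $\cC_0$. On the other hand, $\pi_{x_1}=0$. By naturality, all maps in either direction between $x_1$ and an object of $f^*\cD^c$ vanish. Therefore $x_1\in\cC_1$ and, as $x_1$ is compact, $\cC(x_1,\cC_0)=0$.

An object of $\cC_1$ which receives no nonzero map from any $x_1$ receives none from any compact object, and so is zero. Hence the objects $x_1$ generate $\cC_1$, and $\cC(\cC_1,\cC_0)=0$.
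\end{proof}

\begin{Rem}
Following \cite[Definition~4.11]{San22}, we call $\cC$ \emph{locally monogenic} if each localization $\cC_{\cP}=\cC/\Loc\langle\cP\rangle$ at a prime $\cP\in\Spc(\cC^c)$ is generated by its unit. The argument for the last assertion below is taken from the proof of \cite[Proposition~4.15]{San22}.
\end{Rem}

\begin{Prop}\label{prop:spectrum}
Suppose that $f^*$ is block-\'etale. Then every compact object of $\cC$ generates the same thick ideal as some compact object of $\cC_0$, and $\varphi\coloneqq\Spc(h^*)\colon\Spc(\cC^c)\to\Spc(\cC_0^c)$ is a homeomorphism. If $\cC$ is locally monogenic, then $f^*$ is \'etale.
\end{Prop}

\begin{proof}
For $x\in\cC^c$, let $y$ be the $\cC_0$-component of $x\otimes x^\vee$. It is compact. The coevaluation $\unit\to x\otimes x^\vee$ factors through $y$ because $\unit\in\cC_0$. So $x$ is a retract of $y\otimes x$, while $y$ is a retract of $x\otimes x^\vee$. The two objects thus generate the same thick ideal, and $\supp(x)=\varphi^{-1}(\supp(y))$. Supports form a basis of closed sets and the spectrum is $T_0$, so $\varphi$ is an embedding. It is surjective by \cite[Theorem~1.3]{Bal18}, since the faithful functor $h^*$ detects $\otimes$-nilpotence of morphisms.

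Now suppose that $\cC$ is locally monogenic, and let $x\in\cC_1$ be compact. For a prime $\cP$, let $\unit_{\cP}\in\cC$ be the localization of the unit. Its endomorphism ring is local by \cite[Theorem~4.5]{Bal10}, so it is indecomposable. It receives a nonzero map from $\unit$ and therefore lies in $\cC_0$. Hence
\[
\cC_{\cP}(\unit,\Sigma^nx^\vee)\simeq\cC(x,\Sigma^n\unit_{\cP})=0\qquad\text{for all }n\in\mathbb Z.
\]
It follows that $x$ vanishes in $\cC_{\cP}$. As this holds for every $\cP$, we have $x=0$. Thus all compact objects lie in $\cC_0$, and $\cC_1=0$.
\end{proof}

\section{\'Etale morphisms}\label{sec:etale}

We now construct the replacement for the pair consisting of $\omega_f$ and the trace map.

\begin{Rem}
If $x$ is rigid, a map $\phi\colon x\otimes a\to x\otimes b$ has a partial trace $\Tr_x(\phi)\colon a\to b$. We use its standard properties \cite{JSV96}. It is natural in $a$ and $b$, is preserved by symmetric monoidal functors, and satisfies $\Tr_{y\otimes x}=\Tr_x\Tr_y$. It is also cyclic: for $v\colon x\to y$ and $\phi\colon y\otimes a\to x\otimes b$, we have $\Tr_x(\phi(v\otimes a))=\Tr_y((v\otimes b)\phi)$.
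\end{Rem}

\begin{Def}\label{def:omega}
For $c\in\cC$, let $\Omega_f(c)$ be the abelian group generated by symbols $[x,\phi]$, where $x\in\cC^c$ and $\phi\colon Lx\to x\otimes c$. The symbols are additive in $\phi$ and subject to two relations:
\begin{enumerate}[label=($\Omega$\arabic*)]
\item\label{O1} $[x,\phi\circ Lv]=[y,(v\otimes c)\circ\phi]$ for $v\colon x\to y$ in $\cC^c$ and $\phi\colon Ly\to x\otimes c$;
\item\label{O2} $[k\cdot x,\phi]=[x,\Tr_{f^*k}(\phi)]$ for $k\in\cD^c$ and $\phi\colon f^*k\otimes Lx\to f^*k\otimes x\otimes c$.
\end{enumerate}
There is no size issue, since $\cC^c$ is essentially small. Post-composition makes $\Omega_f\colon\cC\to\Ab$ a functor, the \emph{dualizing functor} of $f^*$. The \emph{trace class} $[\unit,\eps]\in\Omega_f(\unit)$ corresponds to the natural transformation
\[
\theta\colon\cC(\unit,-)\to\Omega_f,\qquad a\mapsto[\unit,a\eps].
\]
\end{Def}

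\begin{Rem}
By adjunction, $\phi$ is a map $f_*x\to f_*(x\otimes c)$, and $[x,\phi]$ should be read as its trace. The trace class is then the trace of $\id_A$.
\end{Rem}

\begin{Lem}\label{lem:yoneda}
Transfers $s$ with values in $w$ correspond bijectively to natural transformations $\tau\colon\Omega_f\to\cC(\unit,-\otimes w)$ by the formula
\[
\tau[x,\phi]=\Tr_x\big((\phi\otimes w)\circ s_x\big).
\]
The composite $\tau\theta\colon\cC(\unit,-)\to\cC(\unit,-\otimes w)$ is induced by the index of $s$.
\end{Lem}

\begin{proof}
For $x$ rigid and any $z$, the functor $\cC(z,x\otimes-)$ is corepresented by $x^\vee\otimes z$. By the Yoneda lemma, every natural transformation $\cC(z,x\otimes-)\to\cC(\unit,-\otimes w)$ has the form $\phi\mapsto\Tr_x((\phi\otimes w)t)$ for a unique map $t\colon x\to z\otimes w$. Taking $z=Lx$, we see that natural assignments on generators correspond to arbitrary families of maps $s_x$.

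It remains to interpret the relations; we omit $w$ from the notation. By cyclicity, the two sides of \ref{O1} are sent to $\Tr_x(\phi\circ Lv\circ s_x)$ and $\Tr_x(\phi\circ s_y\circ v)$. The two sides of \ref{O2} are sent to $\Tr_{k\cdot x}(\phi\circ s_{k\cdot x})$ and $\Tr_{k\cdot x}(\phi\circ(k\cdot s_x))$. By the uniqueness of $t$, the first relation is respected exactly when $s$ is natural, and the second exactly when $s$ is linear. The last assertion is the case $x=\unit$ of the formula.
\end{proof}

\begin{Rem}\label{rem:GN}
By \cite[Theorem~3.3]{BDS16}, Grothendieck--Neeman duality holds if and only if $f_*$ preserves compact objects, and then the canonical map $f^*d\otimes\omega_f\to f^!d$ is invertible for all $d$. In other words, applying $f_*$ and composing with the counit $f_*\omega_f\to\unit$ gives a bijection
\[
\cC(c,f^*d\otimes\omega_f)\xra{\ \sim\ }\cD(f_*c,d).
\]
It is natural and compatible with the action of $\cD^c$. The maps $s^{\mathrm{GN}}_c\colon c\to Lc\otimes\omega_f$ corresponding to $\id_{f_*c}$ therefore form a transfer, which is even defined on all of $\cC$.
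\end{Rem}

\begin{Prop}\label{prop:GN}
If $f^*$ satisfies Grothendieck--Neeman duality, then $s^{\mathrm{GN}}$ induces an isomorphism $\tau\colon\Omega_f\xra{\sim}\cC(\unit,-\otimes\omega_f)$. The index $\unit\to\omega_f$ of $s^{\mathrm{GN}}$ is adjoint to the trace map of $A$.
\end{Prop}

\begin{proof}
Let $y$ be compact, let $\alpha\colon f_*y\to\unit$ have adjoint $\alpha^\flat\colon y\to\omega_f$, and let $\beta\colon\unit\to y\otimes c$. Define the ``rank one'' symbol
\[
\langle\alpha,\beta\rangle\coloneqq[y,\beta\circ f^*\alpha]\in\Omega_f(c).
\]
For $v\colon y'\to y$ and $\beta'\colon\unit\to y'\otimes c$, relation \ref{O1} gives $\langle\alpha\circ f_*v,\beta'\rangle=\langle\alpha,(v\otimes c)\beta'\rangle$. Using \eqref{eq:colim} and the symmetry, we obtain a homomorphism
\[
\gamma\colon\cC(\unit,c\otimes\omega_f)\simeq\colim_{y\to\omega_f}\cC(\unit,y\otimes c)\longrightarrow\Omega_f(c).
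\]
Since $(f^*\alpha\otimes\omega_f)s^{\mathrm{GN}}_y=\alpha^\flat$, the element $\tau\langle\alpha,\beta\rangle=\Tr_y((\beta\otimes\omega_f)\alpha^\flat)$ is the composite
\[
\unit\xra{\ \beta\ }y\otimes c\xra{\alpha^\flat\otimes c}\omega_f\otimes c\simeq c\otimes\omega_f.
\]
Thus $\tau\gamma=\id$, and it suffices to show that every generator $[x,\phi]$ is a rank one symbol.

The object $k\coloneqq f_*x$ is compact. Take $y\coloneqq k^\vee\cdot x$, let $\alpha\colon f_*y=k^\vee\otimes k\to\unit$ be the evaluation, and let $\beta$ be the composite
\[
\unit\xra{f^*(\mathrm{coev})}f^*k^\vee\otimes f^*k\xra{1\otimes\phi}f^*k^\vee\otimes x\otimes c.
\]
The endomorphism $\mathrm{coev}\circ\mathrm{ev}$ of $k^\vee\otimes k$ has partial trace $\id_k$ over $k^\vee$. Hence $\Tr_{f^*k^\vee}(\beta\circ f^*\alpha)=\phi$, and \ref{O2} gives $[x,\phi]=\langle\alpha,\beta\rangle$.

Finally, apply this construction to $[\unit,\eps]$. It shows that the index $\tau[\unit,\eps]$ is $\alpha^\flat\beta$, whose adjoint $\alpha\circ f_*\beta$ is
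\[
A\xra{\mathrm{coev}\otimes A}A^\vee\otimes A\otimes A\xra{1\otimes\mu}A^\vee\otimes A\xra{\ \mathrm{ev}\ }\unit.
\]
This is the trace map of the commutative algebra $A$.
\end{proof}

\begin{Thm}\label{thm:main}
For any geometric functor $f^*\colon\cD\to\cC$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\theta\colon\cC(\unit,-)\to\Omega_f$ is an isomorphism;
\item $\theta$ has a natural retraction;
\item $f^*$ is block-\'etale.
\end{enumerate}
Consequently, $f^*$ is \'etale if and only if $f_*$ is conservative and $\theta$ is an isomorphism. If $\cC$ is locally monogenic, then $f^*$ is \'etale if and only if $\theta$ is an isomorphism.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:yoneda}, natural retractions of $\theta$ correspond to normalized transfers. So (ii) and (iii) are equivalent by Proposition~\ref{prop:transfer}, and clearly (i) implies (ii). It remains to show that $\theta$ is surjective when a normalized transfer $s$ exists. We use the notation from the proof of Proposition~\ref{prop:transfer}.

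Let $[x,\phi]$ be a generator of $\Omega_f(c)$, and factor $\pi_x=qi$ as in \eqref{eq:iq}. Since $Lx_1=0$, we have $Lq\circ Li=\id$. Relations \ref{O1} and \ref{O2} give
\begin{equation}\label{eq:reduce}
[x,\phi]=[f^*k,(i\otimes c)\circ\phi\circ Lq]=\big[\unit,\Tr_{f^*k}((i\otimes c)\circ\phi\circ Lq)\big].
\end{equation}
We may therefore assume that $x=\unit$. Factor $e=s_{\unit}$ as $f^*a\circ i$ for some $a\colon k\to A$ with $k$ compact, and apply \eqref{eq:reduce} once more with $q=\tilde a$. By cyclicity, \eqref{eq:La} and \eqref{eq:me},
\[
\Tr_{f^*k}((i\otimes c)\circ\phi\circ L\tilde a)=\phi\circ L\tilde a\circ(i\otimes B)=\phi\circ m_e=\phi e\eps.
\]
Thus $[\unit,\phi]=\theta(\phi e)$. The final two statements follow from Remark~\ref{rem:block} and Proposition~\ref{prop:spectrum}.
\end{proof}

\begin{Rem}
If $f_*$ is conservative, then $f^*\cD^c$ generates $\cC^c$ as a thick subcategory. By the projection formula, Grothendieck--Neeman duality is then equivalent to the compactness of $A$. Moreover, a map $\unit\to\omega_f$ is invertible if and only if it induces bijections $\cC(\unit,c)\to\cC(\unit,c\otimes\omega_f)$ for all $c$. So Theorem~\ref{thm:main} and Proposition~\ref{prop:GN} recover Theorem~\ref{thm:sanders}, as well as its locally monogenic variant. By (ii), in both results it suffices for $\unit\to\omega_f$ to be a split monomorphism.
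\end{Rem}

\section{The twisted inverse image}\label{sec:twisted}

With a model at hand, the role of $\Omega_f$ can be played by an exact functor with values in $\cC$.

\begin{Ter}
In this section, $f^*\colon\cD\to\cC$ is a colimit-preserving symmetric monoidal functor between presentably symmetric monoidal stable $\infty$-categories which are rigidly-compactly generated. The notions of the previous sections refer to the homotopy categories. Let $\cE\coloneqq\cC\otimes_{\cD}\cC$, with canonical functors $p_1^*,p_2^*\colon\cC\to\cE$ and multiplication $\Delta^*\colon\cE\to\cC$.

Since $f_*$ preserves colimits and satisfies the projection formula, $f^*\dashv f_*$ is an adjunction of $\cD$-modules in presentable $\infty$-categories. Applying $\cC\otimes_{\cD}-$ shows that $p_{1*}$ preserves colimits and that the base change map
\begin{equation}\label{eq:bc}
L=f^*f_*\to p_{1*}p_2^*
\end{equation}
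is invertible. In particular, the unit of $\cE$ is compact. As $\cE$ is generated by the rigid objects $p_1^*x\otimes p_2^*y$, it is rigidly-compactly generated, and $p_1^*$ and $\Delta^*$ are geometric. From $\Delta^*p_1^*\simeq\id$ we get $p_{1*}\Delta_*\simeq\id$ and $\Delta^!p_1^!\simeq\id$.
\end{Ter}

\begin{Def}\label{def:sharp}
Let $T\coloneqq\Delta^*p_1^!\colon\cC\to\cC$. The \emph{twisted inverse image} is $f^\sharp\coloneqq Tf^*$. For $c\in\cC$, the unit of $\Delta^*\dashv\Delta_*$ and the counit of $\Delta_*\dashv\Delta^!$ give maps
\begin{equation}\label{eq:two-maps}
p_1^*c\to\Delta_*c\to p_1^!c.
\end{equation}
Applying $\Delta^*$ yields a linear natural transformation $\vartheta_c\colon c\to Tc$, and in particular a canonical map $f^*\to f^\sharp$.
\end{Def}

\begin{Rem}\label{rem:affine}
If $f_*$ is conservative, then $\cC\simeq A\MMod_{\cD}$ as $\infty$-categories by \cite[Proposition~5.29]{MNN17}, and hence $\cE\simeq B\MMod_{\cC}$. In these terms
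\[
Tc\simeq\unit\otimes_B\hom_{\cC}(B,c),\qquad f_*Tc\simeq A\otimes_{A\otimes A}\hom_{\cD}(A,f_*c).
\]
\end{Rem}

\begin{Rem}\label{rem:classical}
For a flat map of noetherian rings which is essentially of finite type, this formula computes Grothendieck's twisted inverse image \cite{AILN10,ILN15}; see also \cite{Jia23}. In that setting, \cite{ILN15} identifies $\Delta^*\Delta_*\unit\to\Delta^*p_1^!\unit$ with the fundamental class, which is known to be invertible for essentially \'etale maps \cite{AJL14}. What we add is that the same formula detects \'etale morphisms among all geometric functors.
\end{Rem}

\begin{Lem}\label{lem:sigma}
Let $\sigma_c\colon c\to TLc$ be obtained by applying $\Delta^*$ to the unit $p_2^*c\to p_1^!p_{1*}p_2^*c\simeq p_1^!Lc$. Then $\sigma$ is a linear natural transformation and $T(\eps_{\unit})\circ\sigma_{\unit}=\vartheta_{\unit}$.
\end{Lem}

\begin{proof}
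The transformation $\sigma$ is assembled from units and counits of linear adjunctions, so it is linear. Base change maps are compatible with pasting of squares. Hence \eqref{eq:bc} identifies $\eps_c$ with the map $p_{1*}p_2^*c\to p_{1*}\Delta_*\Delta^*p_2^*c\simeq c$. The adjoint of this map is the composite $p_2^*c\to\Delta_*c\to p_1^!c$, and applying $\Delta^*$ to it gives $T(\eps_c)\circ\sigma_c$. For $c=\unit$ the composite is \eqref{eq:two-maps}.
\end{proof}

\begin{Prop}\label{prop:proper-smooth}
The functor $f^\sharp$ preserves coproducts in each of the following cases.
\begin{enumerate}
\item If $f^*$ satisfies Grothendieck--Neeman duality, then $f^\sharp\simeq f^!$, and $\vartheta_{\unit}$ corresponds to the map $\unit\to\omega_f$ adjoint to the trace map.
\item If $\Delta^*$ satisfies Grothendieck--Neeman duality, then $\omega_\Delta$ is invertible and $f^\sharp\simeq f^*(-)\otimes\omega_\Delta^{-1}$.
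\end{enumerate}
\end{Prop}

\begin{proof}
(a) By Remark~\ref{rem:GN}, the adjunction $f_*\dashv f^!$ is also one of $\cD$-modules, and $\cC\otimes_{\cD}-$ carries it to $p_{1*}\dashv p_1^!$. This gives a linear isomorphism $p_2^*f^!\simeq p_1^!f^*$ compatible with the units. Applying $\Delta^*$, we obtain a linear isomorphism $f^!\simeq f^\sharp$ under which $\sigma_c$ is the unit $c\to f^!f_*c$.

Now let $\cC^c$ act on $\cE$ through $p_1^*$. By rigidity, the $\cD^c$-linear structure of $T$ extends to a $\cC^c$-linear one, so $Tx\simeq x\otimes T\unit\simeq x\otimes\omega_f$ naturally in $x\in\cC^c$. Since $B$ is compact, this turns $\sigma_{\unit}$ into $s^{\mathrm{GN}}_{\unit}$ and $T(\eps_{\unit})$ into $\eps_{\unit}\otimes\omega_f$. By Lemma~\ref{lem:sigma}, the map $\vartheta_{\unit}$ is the index of $s^{\mathrm{GN}}$, which was computed in Proposition~\ref{prop:GN}.

(b) We have $c\simeq\Delta^!p_1^!c\simeq Tc\otimes\omega_\Delta$, naturally in $c$. The case $c=\unit$ shows that $\omega_\Delta$ is invertible, and the formula follows.
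\end{proof}

\begin{Thm}\label{thm:model}
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f^\sharp$ preserves coproducts and $\vartheta_{\unit}\colon\unit\to f^\sharp(\unit)$ is an isomorphism;
\item the canonical map $f^*\to f^\sharp$ is an isomorphism;
\item $f^*$ is block-\'etale.
\end{enumerate}
Consequently, $f^*$ is \'etale if and only if these conditions hold and $f_*$ is conservative. If $\cC$ is locally monogenic, then conservativity may be omitted.
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii) The objects $d$ for which $f^*d\to f^\sharp d$ is invertible form a localizing subcategory. It contains $\cD^c$ by linearity.

(ii)$\Rightarrow$(iii) Each $Lx$ lies in the image of $f^*$, so $s_x\coloneqq\vartheta_{Lx}^{-1}\circ\sigma_x$ defines a transfer with values in $\unit$. By naturality of $\vartheta$ and Lemma~\ref{lem:sigma}, its index is
\[
\eps_{\unit}\circ\vartheta_B^{-1}\circ\sigma_{\unit}=\vartheta_{\unit}^{-1}\circ T(\eps_{\unit})\circ\sigma_{\unit}=\id.
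\]
Now apply Proposition~\ref{prop:transfer}.

(iii)$\Rightarrow$(i) Remark~\ref{rem:affine}, applied to $g^*$, gives $\cC_0\otimes_{\cD}\cC_0\simeq(A\otimes A)\MMod_{\cD}$. By Lemma~\ref{lem:phantom}, a separability idempotent $\kappa$ is an idempotent of the ring $\cD(\unit,A\otimes A)$. It splits the commutative algebra $A\otimes A$ as a product with first factor $(A\otimes A)[\kappa^{-1}]$. The identities $m_\kappa\lambda\mu=m_\kappa$ and $\mu m_\kappa\lambda=\id$ show that $\mu$ identifies this factor with $A$. So $\cC_0\otimes_{\cD}\cC_0\to\cC_0$ is the projection onto a direct factor. Base change along $\cC_0\otimes_{\cD}\cC_0\to\cE$ gives
\[
\cE\simeq(\cC\otimes_{\cC_0}\cC)\times\cE',
\]
and $\Delta^*$ is the projection onto the first factor followed by the multiplication of $\cC\otimes_{\cC_0}\cC$.

The projection is both left and right adjoint to the inclusion of that factor. Hence the first component of \eqref{eq:two-maps} is the corresponding diagram for $h^*\colon\cC_0\to\cC$. It follows that $f^*$ and $h^*$ have the same $T$ and the same $\vartheta$, and that $f^\sharp\simeq h^\sharp g^*$. It thus suffices to prove (i) for $h^*$.

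The functor $h_*$ is the projection $\cC_0\oplus\cC_1\to\cC_0$, which preserves compact objects. So $h^*$ satisfies Grothendieck--Neeman duality. It is also block-\'etale, with algebra $h_*\unit=\unit$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:GN}, the map $\unit\to\omega_h$ adjoint to its trace map is invertible. Proposition~\ref{prop:proper-smooth}(a) now gives (i).

The final statements follow from Remark~\ref{rem:block} and Proposition~\ref{prop:spectrum}.
\end{proof}

When $f_*$ is conservative, it is enough to test a single object. This extends the trace form criterion of \cite[Section~2]{San22} to commutative algebras in $\cD$ which are not rigid.

\begin{Cor}\label{cor:one-object}
Let $A$ be a commutative algebra in the $\infty$-category $\cD$, and let $f^*\colon\cD\to A\MMod_{\cD}$ be extension-of-scalars. Then $A$ is separable if and only if the map $f^*A\to f^\sharp A$, that is,
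\[
A\otimes A\longrightarrow A\otimes_{A\otimes A}\hom_{\cD}(A,A\otimes A),
\]
is an isomorphism.
\end{Cor}

\begin{proof}
Necessity is part of Theorem~\ref{thm:model}. Conversely, suppose that $\vartheta_B$ is invertible. Then $\vartheta$ is invertible on $Lf^*k=k\cdot B$ for all $k\in\cD^c$ by linearity, and on $\unit$, which is a retract of $B$. The proof of (ii)$\Rightarrow$(iii) then produces a normalized transfer on the objects $f^*k$. So $A$ is separable by Proposition~\ref{prop:transfer}.
\end{proof}

\section{Examples}\label{sec:examples}

We first check that the three conditions of Theorem~\ref{thm:intro-model} are independent.

\begin{Exa}
Let $F$ be a field. The diagonal of $\Der(F)\to\Der(F[t])$ satisfies Grothendieck--Neeman duality with $\omega_\Delta\simeq\Sigma^{-1}\unit$. So $f^\sharp\simeq\Sigma f^*$, and (a) and (b) hold while (c) fails. Next, the functor from $\Der(\mathbb Q)$ to the derived category of rational representations of $C_2$ is block-\'etale, and its right adjoint kills the sign representation. So (a) and (c) hold while (b) fails. This is an instance of \cite[Example~4.23]{San22}.
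\end{Exa}

\begin{Exa}
Condition (a) is more delicate. Let $F\coloneqq\overline{\mathbb F}_p$, consider the rings
\[
R\coloneqq\prod_{n\ge1}F\ \longrightarrow\ A\coloneqq\prod_{n\ge1}F^n,
\]
and let $f^*\colon\Der(R)\to\Der(A)$ be the induced functor. Its right adjoint is conservative. The ring $R$ is absolutely flat, so $A^e\coloneqq A\otimes^{\mathbb L}_RA$ is an ordinary ring. Both $A$ and $A^e$ are perfect $\mathbb F_p$-algebras. Higher Tor groups vanish for diagrams of perfect rings \cite[Lemma~3.16]{BhS17}, so $A\otimes^{\mathbb L}_{A^e}A\simeq A$. Next, we have
\[
\mathbb R\mathrm{Hom}_R(A,A)\simeq\prod_{n\ge1}\End_F(F^n)=A\oplus N
\]
as $A^e$-modules, where $N$ consists of the sequences of matrices with zero diagonal. Choose $a\in A$ whose component in each $F^n$ has distinct coordinates. Then $a\otimes1-1\otimes a$ acts invertibly on $N$ and by zero on $A$, so $A\otimes^{\mathbb L}_{A^e}N=0$. Thus $\Delta^*$ inverts both maps in \eqref{eq:two-maps} for $c=\unit$, and (c) holds.

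However, $A$ is not separable. A separability idempotent $\sum_{i=1}^ma_i\otimes b_i$ would project, for every $n$, to the separability idempotent of $F^n$. The latter is a tensor of rank $n$, which is impossible for $n>m$. Hence (a) fails. In particular, the test object $A$ in Corollary~\ref{cor:one-object} cannot be replaced by $\unit$.
\end{Exa}

\begin{Exa}[Inverting the trace]
Let $r^*\colon\cD\to\cC'$ satisfy Grothendieck--Neeman duality, and let $j^*\colon\cC'\to\cC$ be a smashing localization which inverts the canonical map $\unit\to\omega_r$. No models are assumed. The composite $f^*\coloneqq j^*r^*$ need not satisfy Grothendieck--Neeman duality, but it has the transfer
\[
x\simeq j^*j_*x\xra{\ j^*s^{\mathrm{GN}}_{j_*x}\ }f^*f_*x\otimes j^*\omega_r.
\]
By naturality along $\unit\to j_*\unit$, its index is the isomorphism $j^*(\unit\to\omega_r)$, so it can be normalized. Hence $f^*$ is block-\'etale. It is \'etale if $r_*$ is conservative or if $\cC$ is locally monogenic.
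\end{Exa}

\begin{Rem}
Let $H$ be a closed subgroup of a compact Lie group $G$. Restriction $\SH(G)\to\SH(H)$ is finite \'etale exactly when $H$ has finite index \cite[Theorem~5.2]{San22}. In that case the geometric fixed point functor $\Phi^H\colon\SH(G)\to\SH$ is a finite \'etale morphism followed by a localization, as noted for finite groups in \cite{BS17}. It turns out to be \'etale more often, for instance when $H$ is a maximal torus. We refer to \cite{LMS86} for the standard equivariant facts used below.
\end{Rem}

\begin{Thm}
Let $f^*\coloneqq\Phi^H\colon\SH(G)\to\SH$, and let $n$ be the dimension of the Weyl group $W\coloneqq N_G(H)/H$. Then $f^\sharp\simeq\Sigma^n\Phi^H$, and $\Phi^H$ is \'etale if and only if $W$ is finite.
\end{Thm}

\begin{proof}
The functor $f_*$ is conservative because the unit generates $\SH$. Write $f^*=j^*r^*$, where $r^*$ is restriction to $H$ and $j^*\colon\SH(H)\to\SH$ is the smashing localization whose kernel is the ideal $\Loc\langle H/K_+\mid K\subsetneq H\rangle$. The Wirthm\"uller isomorphism reads $r_*X\simeq G_+\wedge_H(S^{-V}\wedge X)$, with $V$ the tangent representation at $eH\in G/H$. So $r_*$ sends $\ker j^*$ into $\Loc\langle G/K_+\mid K\subsetneq H\rangle$. This subcategory is killed by $\Phi^H$, since $(G/K)^H=\varnothing$ for such $K$. We obtain isomorphisms of ring spectra
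\[
B=\Phi^Hr_*j_*\unit\simeq\Phi^Hr_*\unit\simeq\Phi^H\big((G/H_+)^\vee\big)\simeq(W_+)^\vee.
\]
The closed manifold $W$ is parallelizable, so Atiyah duality gives $B^\vee\simeq\Sigma^nB$ as $B$-modules. Since $B$ is rigid, Remark~\ref{rem:affine} yields $Tc\simeq\unit\otimes_B(B^\vee\otimes c)\simeq\Sigma^nc$.

Conditions (a) and (b) of Theorem~\ref{thm:intro-model} therefore always hold, and (c) forces $n=0$. Conversely, if $n=0$ then $B\simeq\prod_W\unit$, and the ring map $B\to\unit$ is one of the projections. Then $\Delta^*$ is the projection onto a direct factor and inverts both maps in \eqref{eq:two-maps}, so (c) holds.
\end{proof}

\begin{Rem}
The category $\SH(G)$ need not be locally monogenic: one of the local categories of $\SH(C_2)$ is the derived category of rational representations of $C_2$. The next result, which completes the proof of Theorem~\ref{thm:intro-block}, is therefore not covered by \cite[Corollary~4.20]{San22} even in the finite case.
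\end{Rem}

\begin{Prop}
Let $G$ be a compact Lie group. A geometric functor $f^*\colon\cD\to\SH(G)$ is \'etale if and only if $\theta$ is an isomorphism.
\end{Prop}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $\cC_0$ contains every orbit $G/H_+$ when $f^*$ is block-\'etale. Let $\mathcal F$ be the family of conjugates of proper closed subgroups of $H$. Closed subgroups satisfy the descending chain condition, so we may assume that $G/K_+\in\cC_0$ for all $K\in\mathcal F$. Then $E\mathcal F_+$ and $G/H_+\wedge E\mathcal F_+$ lie in $\cC_0$, as they are built from these orbits. So does the cofiber $\widetilde E\mathcal F$ of $E\mathcal F_+\to\unit$.

It remains to show that $X\coloneqq G/H_+\wedge\widetilde E\mathcal F$ lies in $\cC_0$. We have
\[
\End(X)\simeq\pi_0^H(X)\simeq\pi_0\Phi^H(G/H_+)\simeq\mathbb Z[\pi_0W],
\]
with basis given by the automorphisms of $G/H$. The integral group ring of a finite group has no nontrivial idempotents, so $X$ is indecomposable and lies in $\cC_0$ or in $\cC_1$. The projection $X\to\widetilde E\mathcal F$ is nonzero, as one sees by applying $\Phi^H$. Since $\cC(\cC_1,\cC_0)=0$, we conclude that $X\in\cC_0$.
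\end{proof}

\begin{Rem}
When a model exists, we have attached two functors $\cC\to\Ab$ to $f^*$, namely $\Omega_f$ and $\cC(\unit,T(-))$. They give the same criterion for being \'etale, but we do not claim that they are isomorphic in general. It would be interesting to know how much of $f^\sharp$ is determined by the underlying tensor-triangulated functor.
\end{Rem}

\begin{thebibliography}{AILN10}

\bibitem[AJL14]{AJL14} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and J.~Lipman, \emph{Bivariance, Grothendieck duality and Hochschild homology, II: the fundamental class of a flat scheme-map}, Adv. Math. \textbf{257} (2014).

\bibitem[AILN10]{AILN10} L.~L.~Avramov, S.~B.~Iyengar, J.~Lipman and S.~Nayak, \emph{Reduction of derived Hochschild functors over commutative algebras and schemes}, Adv. Math. \textbf{223} (2010).

\bibitem[Bal10]{Bal10} P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010).

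\bibitem[Bal11]{Bal11} P.~Balmer, \emph{Separability and triangulated categories}, Adv. Math. \textbf{226} (2011).

\bibitem[Bal18]{Bal18} P.~Balmer, \emph{On the surjectivity of the map of spectra associated to a tensor-triangulated functor}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem[BDS16]{BDS16} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, \emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism}, Compos. Math. \textbf{152} (2016).

\bibitem[BS17]{BS17} P.~Balmer and B.~Sanders, \emph{The spectrum of the equivariant stable homotopy category of a finite group}, Invent. Math. \textbf{208} (2017).

\bibitem[BhS17]{BhS17} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[DS18]{DS18} I.~Dell'Ambrogio and B.~Sanders, \emph{A note on triangulated monads and categories of module spectra}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018).

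\bibitem[ILN15]{ILN15} S.~B.~Iyengar, J.~Lipman and A.~Neeman, \emph{Relation between two twisted inverse image pseudofunctors in duality theory}, Compos. Math. \textbf{151} (2015).

\bibitem[Jia23]{Jia23} A.~Jiang, \emph{Grothendieck duality via diagonally supported sheaves}, arXiv:2303.16086.

\bibitem[JSV96]{JSV96} A.~Joyal, R.~Street and D.~Verity, \emph{Traced monoidal categories}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996).

\bibitem[Kra00]{Kra00} H.~Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. \textbf{139} (2000).

\bibitem[LMS86]{LMS86} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math., vol.~1213, Springer, 1986.

\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

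\bibitem[NP23]{NP23} N.~Naumann and L.~Pol, \emph{Separable commutative algebras and Galois theory in stable homotopy theories}, arXiv:2305.01259.

\bibitem[Raf90]{Raf90} M.~D.~Rafael, \emph{Separable functors revisited}, Comm. Algebra \textbf{18} (1990).

\bibitem[Ram23]{Ram23} M.~Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.

\bibitem[San22]{San22} B.~Sanders, \emph{A characterization of finite \'etale morphisms in tensor triangular geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Article~18.

\bibitem[San25]{San25} B.~Sanders, \emph{The tensor triangular geometry of fully faithful functors}, arXiv:2508.02105.

\end{thebibliography}

\end{document}
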